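\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\divg}{div}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf The existence threshold for $(N,q)$-Laplacian problems with critical Trudinger-Moser nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Perera solved a critical $(N,q)$-Laplacian problem when the coefficient $\lambda$ of the Trudinger-Moser nonlinearity is large. We prove that in the plane such a restriction is necessary, and that the sharp constant is $e$ for every $q\in(1,2)$. In a convex domain there is no nontrivial solution, of any sign or energy, if $\lambda$ is small, or if $\lambda<e$ and the area is small. In a disc there are infinitely many for every $\lambda>e$. The proof uses sharp integral inequalities for the stress-energy tensor and no blow-up analysis. In dimensions $N\ge4$ the opposite happens: in a ball there are infinitely many solutions for every $\lambda>0$, even if the nonlinearity grows arbitrarily fast.
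\end{abstract}

\section{Introduction and main results}

Operators of the form $\Delta_p+\Delta_q$, where $\Delta_pu=\divg(|\nabla u|^{p-2}\nabla u)$, describe diffusion whose law changes with the size of the gradient (see, e.g., \cite{CI}). For their Dirichlet problems with critical Sobolev growth, see Candito et al.\ \cite{CMP}. When $p$ equals the dimension, the inequality of Trudinger \cite{Tr} and Moser \cite{Mo} leads to the critical problem
\begin{equation}\label{PN}
\left\{\begin{aligned}
-\Delta_Nu-\Delta_qu&=\mu\,|u|^{q-2}u+\lambda\,|u|^{N-2}u\,e^{|u|^{N'}}&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $1<q<N$, $N'=N/(N-1)$ and $\lambda>0$. Solutions are weak solutions in $W^{1,N}_0(\Omega)$, and $\mu_1$ denotes the first Dirichlet eigenvalue of $-\Delta_q$ in $\Omega$. For $q>N/2$ and every $\mu$, Yang and Perera \cite{YP} found a nontrivial solution when $\lambda$ is sufficiently large.

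Without the two terms involving $q$, no largeness is needed. Adimurthi \cite{Ad} obtained a positive solution for every $\lambda$ below the first eigenvalue of $-\Delta_N$, and larger values of $\lambda$ were treated in \cite{dFMR,YP2}. Since $\Delta_q$ is weaker than $\Delta_N$, one might expect the restriction in \cite{YP} to come only from the method. We show that this is false for the planar problem
\begin{equation}\label{P2}
-\Delta u-\Delta_qu=\mu\,|u|^{q-2}u+\lambda\,u\,e^{u^2}\ \text{ in }\Omega\subset\R^2,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}

\begin{theorem}\label{T1}
Let $1<q<2$ and $\mu\ge0$, and let $\Omega\subset\R^2$ be a smooth bounded convex domain.
\begin{enumerate}
\item[(i)] For every $\lambda_0\in(0,e)$ there exists $\delta=\delta(q,\mu,\lambda_0)>0$ such that problem \eqref{P2} has only the trivial solution if $|\Omega|<\delta$ and $0<\lambda\le\lambda_0$.
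\item[(ii)] If $\mu<(1-q/2)\,\mu_1$, then there exists $\lambda_*>0$ such that problem \eqref{P2} has only the trivial solution for $0<\lambda<\lambda_*$.
\item[(iii)] If $\mu=0$ and $0<\lambda<e$, then the nontrivial solutions of problem \eqref{P2} are bounded away from $0$ in $L^q(\Omega)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the sign, symmetry, energy or Morse index of the solutions. The constant $e$ cannot be increased in (i) or (iii), as a test function computation in the manner of Carleson and Chang \cite{CC} shows.

\begin{proposition}\label{P1}
Let $1<q<2$, $0\le\mu<\mu_1$ and $\lambda>e$. Then problem \eqref{P2} has a nontrivial solution in every bounded domain. In a disc it has a sequence of nontrivial solutions tending to $0$ in $L^2(\Omega)$.
\end{proposition}

Thus the infimum of those $\lambda$ for which \eqref{P2} has a nontrivial solution tends to $e$ as the area of a smooth convex domain tends to zero. The limit does not depend on $q$, $\mu$ or the shape of the domain.

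We know of no earlier nonexistence theorem for problem \eqref{PN}. The closest results concern the Laplacian. In small discs, and for suitable critical nonlinearities, de Figueiredo and Ruf \cite{dFR} excluded positive radial solutions, and Adimurthi and Yadava \cite{AY} excluded radial solutions that change sign. The recent a priori bounds of Hu et al.\ \cite{HWZ} and Chen et al.\ \cite{CLPZ} are for positive solutions. For the planar $p$-Laplacian with a critical power, see Mercuri \cite{Me}. The gap in Theorem \ref{T1} resembles the one found by Brezis and Nirenberg \cite{BN} in the three-dimensional ball. That gap, however, contains sign-changing solutions (Sun et al.\ \cite{SWY}), whereas ours contains none.

Our second theorem shows that in higher dimensions neither the size of $\lambda$ nor the Trudinger-Moser growth is an obstruction, even in a ball.

\begin{theorem}\label{T2}
Let $\Omega$ be a ball in $\R^N$, $N\ge4$, and let $1<q<N$ and $\mu\in\R$. Let $g$ be an odd continuous function such that $0<\theta\int_0^tg(s)\,ds\le t\,g(t)$ for some $\theta>N$ and all large $t$. Then the problem
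\[
-\Delta_Nu-\Delta_qu=\mu\,|u|^{q-2}u+g(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\]
has infinitely many bounded sign-changing solutions.
\end{theorem}

This includes \eqref{PN} for every $\lambda>0$, and also, for instance, $g(t)=t\exp(\exp t^2)$. The symmetry used in the proof is that of Ding \cite{Di} and Bartsch and Willem \cite{BW}. Our observation is that in $W^{1,N}_0(\Omega)$ it forces boundedness.

\begin{remark}
Theorem \ref{T1} needs some geometric hypothesis. In an annulus the radial functions of $H^1_0$ are bounded, so the mountain pass theorem gives a nontrivial solution for all $\lambda>0$ and $\mu<\mu_1$. We do not settle Theorem \ref{T1} for nonconvex star-shaped domains or for $\mu<0$, the endpoint $\lambda=e$, or Theorem \ref{T2} for $N=3$.
\end{remark}

The proof of Theorem \ref{T1} works with the largest eigenvalue $\sigma$ of the stress-energy tensor and with $h=\log(\sigma/P)$, where $P$ is a primitive of the right-hand side of \eqref{P2}. A first integral inequality shows, up to small errors, that the mean of $h$ with respect to $e^{u^2}dx$ is at least $2-\log\lambda$. For a single Liouville bubble this mean equals $1$. A second inequality shows that it is asymptotically $1$ for arbitrary solutions, however many peaks they have. Hence $\log\lambda\ge1$ in the limit.

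Two known ideas enter. Lemma \ref{L1} is a version, with a boundary condition, of the Alexandrov-type argument by which \v Sver\'ak \cite{Sv} proved that the determinant restricted to positive matrices is quasiconvex; see Guerra \cite{Gu} for the related Burkholder function. The function $\sigma$ is the $P$-function of Payne and Philippin \cite{PP}, and the pointwise computation in Lemma \ref{L3} is of the kind used in their method.

\section{Preliminaries}

In this section $1<q<2$, $\mu\ge0$, $\Omega\subset\R^2$ is smooth, bounded and convex, and $u$ solves \eqref{P2}. Integrals are over $\Omega$ unless indicated otherwise, and $C$ depends only on $q$. Fix $k>0$ and set
\begin{gather*}
w=|\nabla u|,\quad m(w)=w+w^{q-1},\quad V=\frac{m(w)}w\,\nabla u,\quad E=w^2+w^q,\\
H(w)=\frac{w^2}2+\frac{q-1}q\,w^q,\qquad P(t)=k+\frac\mu q\,|t|^q+\frac\lambda2\,(e^{t^2}-1).
\end{gather*}
We write $P=P(u)$ and $f=P'(u)$, so the equation is $-\divg V=f$. Note that $H'(w)=w\,m'(w)$.

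By the Trudinger-Moser inequality, $f$ lies in every $L^p$ with $p<\infty$. So $u$ is bounded, and $u\in C^1(\overline\Omega)$ by Lieberman \cite{Li}. Cianchi and Maz'ya \cite{CM} proved that $a(|\nabla u|)\nabla u\in W^{1,2}(\Omega)$ for solutions of the homogeneous Dirichlet problem in a convex domain, provided that the divergence of this field is in $L^2$ and $-1<\inf ta'/a\le\sup ta'/a<\infty$. Hence $V\in W^{1,2}(\Omega)$. Since $\nabla u$ is a Lipschitz function of $V$ and $H(w)$ is a $C^1$ function of $V$, both belong to $W^{1,2}(\Omega)$. Moreover, $DV=0$ and $f=0$ a.e.\ on $\{w=0\}$.

The stress-energy tensor
\[
T=\nabla u\otimes V+\Big(P-\frac{w^2}2-\frac{w^q}q\Big)I
\]
is symmetric, continuous and divergence free. Its eigenvalues are
\[
\sigma=P+H(w)\ge k,\qquad\tau=\sigma-E\le P,\qquad\text{with}\quad\sigma+\tau=2P-\frac{2-q}q\,w^q.
\]
On $\partial\Omega$ we have $T\nu=\sigma\nu$, where $\nu$ is the outer unit normal.

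\begin{lemma}\label{L1}
We have
\begin{equation}\label{poh}
\int(\sigma+\tau)\ge0,
\end{equation}
and for every $s>0$,
\begin{equation}\label{abp}
\int_{\{\sigma\le s\}}\sigma\tau+\int_{\{\sigma>s\}}\big(s(\sigma+\tau)-s^2\big)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Take the origin in $\Omega$. The Pohozaev identity $\int\operatorname{tr}T=\int_{\partial\Omega}\sigma\,x\cdot\nu$ gives \eqref{poh}.

Since $T$ is symmetric and divergence free, it is the cofactor matrix of $D^2\psi$ for some $\psi\in C^2(\overline\Omega)$. The eigenvalues of $D^2\psi$ are $\sigma$ and $\tau$, and $d(\nabla\psi)=\sigma\,dx$ along $\partial\Omega$. Let $K$ be the convex hull of $s^{-1}\nabla\psi(\partial\Omega)$. Subtracting a linear function from $\psi$, we may assume that $0\in K$.

For $x_0\in\partial\Omega$, the function $x\cdot\nu(x_0)$ is nonincreasing on each of the two arcs of $\partial\Omega$ that lead from $x_0$ to one of its minimum points. As $\sigma>0$, the same holds for $\nabla\psi(x)\cdot\nu(x_0)$. So the support function of $K$ at $\nu(x_0)$ is $s^{-1}\nabla\psi(x_0)\cdot\nu(x_0)$, and the mixed area $\mathcal A$ satisfies
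\[
2\mathcal A(\overline\Omega,K)=\frac1s\int_{\partial\Omega}\nabla\psi\cdot\nu=\frac1s\int(\sigma+\tau).
\]
Let $B_t=\{\xi:\xi+tK\subset\overline\Omega\}$ be the inner parallel bodies. The area $|B_t|$ is continuous, and while it is positive its right derivative is $-2\mathcal A(B_t,K)\ge-2\mathcal A(\overline\Omega,K)$ (see Schneider \cite[Section 7.5]{Sc}). Hence
\[
|B_1|\ge|\Omega|-\frac1s\int(\sigma+\tau).
\]

For $\xi$ in the interior of $B_1$, let $x$ minimize $\frac12|x-\xi|^2-\psi(x)/s$ over $\overline\Omega$. If $x\in\partial\Omega$, then $\xi+\nabla\psi(x)/s=x+t\nu(x)$ for some $t\ge0$. This is impossible because $\xi+K\subset\Omega$. So $x\in\Omega$, $\xi=x-\nabla\psi(x)/s$ and $\sigma(x)\le s$. The area formula now gives
\[
\int_{\{\sigma\le s\}}\Big(1-\frac\sigma s\Big)\Big(1-\frac\tau s\Big)\ge|B_1|\ge|\Omega|-\frac1s\int(\sigma+\tau),
\]
which is \eqref{abp}.
\end{proof}

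Since $\sigma+\tau\le2P$, and $\sigma\tau\le sP$ where $\sigma\le s$, \eqref{abp} implies
\begin{equation}\label{weak}
|\{\sigma>s\}|\le\frac2s\int P.
\end{equation}
Also, if $\Theta\in C^1[0,\infty)$, $\Theta(0)=0$, and $\Theta'$ is nonnegative and concave, then
\begin{equation}\label{theta}
\int\Big[\Theta(\sigma)-\frac E2\,\Theta'(\sigma)\Big]\ge0.
\end{equation}
Indeed, this is \eqref{poh} when $\Theta'=1$, and it is \eqref{abp} when $\Theta'=\min\{\,\cdot\,,s\}$. On a bounded interval $[0,s_0]$, every such $\Theta'$ is a superposition of these functions with nonnegative weights.

We now choose $\Theta$. For $s>0$ define $\omega$ by $H(\omega)=s$, and put $y=\omega^{2-q}$ and
\[
M(s)=m(\omega)^2,\qquad\zeta(s)=\int_0^s\frac{dt}{M(t)}=\frac{\log(1+y)}{2-q}-\frac y{1+y}.
\]
Then $M'=2(1+1/y)$ is decreasing, and
\begin{equation}\label{asy}
M(s)\sim2s,\qquad y\sim(2s)^{1-q/2},\qquad2\zeta(s)=\log(2s)-2+o(1)\qquad\text{as }s\to\infty.
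\end{equation}
When no argument is shown, these functions are evaluated at $s=\sigma(x)$. Set
\[
G=\frac12\,M-\frac14\,EM'.
\]

\begin{lemma}\label{L2}
We have
\begin{equation}\label{G}
P\le G\le(1+C/y)\,P,\qquad G\zeta^j\le CP\log^j(2+\sigma)\quad(j=1,2),
\end{equation}
and
\begin{equation}\label{first}
\int E\le4\int G\zeta,\qquad\int E\zeta\le2\int G\zeta^2.
\end{equation}
\end{lemma}

\begin{proof}
From $H(\omega)-H(w)=P$ we get
\[
G=\Big(1+\frac1y\Big)\Big(P+\frac{2-q}{2q}\,(\omega^q-w^q)\Big),\qquad0\le\omega^q-w^q\le\min\Big\{\frac2y,\frac q{q-1}\Big\}P.
\]
Since $\zeta\le C\min\{y,\log(2+\sigma)\}$, \eqref{G} follows.

For $\Theta_j=M\zeta^j$ we have $\Theta_j-\frac12E\Theta_j'=2G\zeta^j-\frac j2E\zeta^{j-1}$. So \eqref{first} follows from \eqref{theta} once $\Theta_1'$ and $\Theta_2'$ are known to be nonnegative and concave. Now
\[
\Theta_1'=\frac2{2-q}\int_0^1\frac{1+y}{1+ty}\,dt-1
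\]
is a positive, increasing and concave function of $y$. In turn $y$ is a concave function of $s$, because $s=\frac12y^{2/(2-q)}+\frac{q-1}qy^{q/(2-q)}$ is increasing and convex in $y$. So $\Theta_1'$ is concave. Finally, $\Theta_2'=\zeta(\Theta_1'+1)\ge0$, and differentiation using $\zeta'=1/M$ gives
\[
\Theta_2'''=\zeta\,\Big(\Theta_1'''-\frac{(M')^2-2MM''}{M^2}\Big)\le0.\qedhere
\]
\end{proof}

For a Sobolev function $\varphi$, write $\dot\varphi=\nabla\varphi\cdot\nabla u/w^2$ where $w>0$, and $\dot\varphi=0$ elsewhere. Thus $V\cdot\nabla\varphi=E\dot\varphi$.

\begin{lemma}\label{L3}
Let $b>0$, $R=\dfrac{\zeta u}{\zeta+b}$ and $D=\dot\zeta-\dfrac f{4G}$. Then
\begin{equation}\label{second}
\int GR^2D^2\le\int G\Big(\zeta-\frac{Rf}{4G}\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=(V\cdot\nabla)V-V\divg V$. By approximation of $V$, the identity $\divg Z=-2\det DV$ may be tested with any bounded function in $H^1_0(\Omega)$.

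At a.e.\ point where $w>0$, choose coordinates in which $\nabla u=(w,0)$. Then $\partial_iV=(m'u_{1i},\,mu_{2i}/w)$, and the equation gives
\[
\dot\sigma=f+m'u_{11}=-\frac mw\,u_{22},\qquad\nabla\sigma=(w\dot\sigma,\,wm'u_{12}),\qquad Z=\Big(m\dot\sigma,\,\frac{m^2}w\,u_{12}\Big).
\]
With $z=mm'u_{12}^2/w\ge0$ it follows that
\[
\divg Z=2(\dot\sigma^2+z-f\dot\sigma),\qquad Z\cdot\nabla u=E\dot\sigma,\qquad Z\cdot\nabla\sigma=E(\dot\sigma^2+z).
\]
Since $\dot\zeta=\dot\sigma/M$, the field $W=Z/M$ satisfies
\[
\divg W=4G\Big(\dot\zeta^2+\frac z{M^2}\Big)-2f\dot\zeta,\qquad W\cdot\nabla u=E\dot\zeta,\qquad W\cdot\nabla\zeta=E\Big(\dot\zeta^2+\frac z{M^2}\Big).
\]
We have $\int\divg(\frac12R^2W)=0$. In this integral the coefficient of $z$ is nonnegative, because $G>0$ and $R\,\partial R/\partial\zeta\ge0$. The integrand vanishes a.e.\ on $\{w=0\}$. Therefore
\[
\int\big[2GR^2\dot\zeta^2-fR^2\dot\zeta+ER\dot R\dot\zeta\big]\le0.
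\]
Testing the equation with $R\zeta$ gives
\[
\int\big[fR\zeta-E\dot R\zeta-ER\dot\zeta\big]=0.
\]
Add these two relations to the second inequality in \eqref{first}. The result is
\[
\int2G\Big[R^2D^2-\Big(\zeta-\frac{Rf}{4G}\Big)^2\Big]+\int E\,(\dot R-1)(R\dot\zeta-\zeta)\le0.
\]
This proves \eqref{second}, since on $\{w>0\}$
\[
(\dot R-1)(R\dot\zeta-\zeta)=\frac{b\,\zeta}{\zeta+b}\Big(\frac{u\dot\zeta}{\zeta+b}-1\Big)^2\ge0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

If one of the three statements is false, there is a sequence of nontrivial solutions in the corresponding one of the following cases:
\begin{enumerate}
\item[(i)] $\mu$ is fixed, $\lambda\le\lambda_0<e$, and $|\Omega|\to0$;
\item[(ii)] $\Omega$ and $\mu<(1-q/2)\mu_1$ are fixed, and $\lambda\to0$;
\item[(iii)] $\Omega$ and $\lambda<e$ are fixed, $\mu=0$, and $\|u\|_q\to0$.
\end{enumerate}
We suppress the index of the sequence, pass to subsequences freely, and assume $\lambda<e$ throughout. The symbols $o$ and $O$ refer to the sequence, and constants are independent of the index. Set
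\[
A=\frac\lambda2\int(e^{u^2}-1)>0,
\]
and choose $k\in(0,1]$ with $k(|\Omega|+A)=o(A)$. Put
\[
\Lambda=\log^2(2+\sigma),\qquad h=\log(\sigma/P)\ge0,
\]
and fix exponents $q<r_0<r<2$. We first show that bounded values of $u$ contribute little.

\begin{lemma}\label{L4}
We have
\begin{equation}\label{basic}
\int P\le CA,\qquad|\{\sigma>s\}|\le CA/s\quad\forall s>0.
\end{equation}
There are levels $t_0\to\infty$ with $\lambda e^{t_0^2}\ge t_0^{r_0}$ for which the following holds. If
\[
\Omega_0=\{|u|\le t_0+1/t_0\},\qquad\Omega_1=\{|u|>t_0\},\qquad Y=\int_{\Omega_0}P\Lambda,
\]
then $Y=o(A)$ in cases {\rm(i)} and {\rm(iii)}, $Y=O(A)$ in case {\rm(ii)}, and in all cases
\begin{equation}\label{mass}
\int_{\Omega_1}\lambda e^{u^2}\ge(2-o(1))\,A.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{poh},
\[
\frac{2-q}q\int w^q\le2\int P\le(2+o(1))A+\frac{2\mu}{q\mu_1}\int w^q.
\]
The last term can be absorbed in each case; in case (i), $\mu_1\ge c\,|\Omega|^{-q/2}\to\infty$. So $\int w^q\le CA$ and $\int P\le CA$, and \eqref{weak} gives the rest of \eqref{basic}.

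Since $\sigma\ge w^2/2$, it follows that $\int w^p\le C_pA$ for $q\le p<2$. By the Poincar\'e inequality, $\int|u|^p\le C_p|\Omega|^{p/2}A$. By \eqref{basic}, every power of $\Lambda$ has integral $O(A)$ over $\{\sigma>1\}$. So $\int\Lambda\le C(|\Omega|+A)$, and for $q\le p<p_1<2$ H\"older's inequality gives
\begin{equation}\label{hold}
\int|u|^p\Lambda\le C\int|u|^p+C\Big(\int|u|^{p_1}\Big)^{p/p_1}A^{1-p/p_1}\le C\,|\Omega|^{p/2}A.
\end{equation}
Hence $\varepsilon:=A^{-1}\int|u|^r\Lambda$ is bounded, and it tends to zero in case (i).

It also tends to zero in case (iii). There, for $q<p<2$,
\[
\|u\|_q\le\|u\|_q^{1-q/p}(CA)^{1/p}=o(A^{1/p}),\qquad\|u\|_2\le C\|\nabla u\|_p\le CA^{1/p}.
\]
So $\int|u|^p=o(A)$ by interpolation, and the first inequality in \eqref{hold} applies.

We can now choose $t_0\to\infty$ with $\lambda e^{t_0^2}\ge t_0^{r_0}$ and $\lambda e^{t_0^2}t_0^{-r}\varepsilon\to0$. If $\lambda\to0$, take the larger root of $\lambda e^{t^2}=t^{r_0}$. If $\lambda$ is bounded away from zero, then $\varepsilon\to0$, and we let $t_0$ grow sufficiently slowly.

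Since $(e^{t^2}-1)/t^r$ is increasing, $e^{u^2}-1\le Ce^{t_0^2}t_0^{-r}|u|^r$ on $\Omega_0$. Hence
\[
\int_{\Omega_0}\lambda\,(e^{u^2}-1)\,\Lambda=o(A).
\]
This gives \eqref{mass}. Together with \eqref{hold} and the choice of $k$, it also gives $Y\le C\mu|\Omega|^{q/2}A+o(A)$.
\end{proof}

On $\Omega_1$ we have $\lambda e^{u^2}\ge|u|^{r_0}$ and $r_0>q$. So $P\to\infty$ uniformly there. By \eqref{asy} and \eqref{G}, there is $c>0$ such that, uniformly on $\Omega_1$,
\begin{gather}
\label{high1}2P,\quad2G\quad\text{and}\quad f/u\quad\text{are each equal to}\quad\lambda e^{u^2}\big(1+O(P^{-c})\big),\\
\label{high2}2\zeta=h+u^2+\log\lambda-2+o(1),\\
\label{high3}\frac M{2\sigma}=1+o(1),\qquad E=2P\big(e^h-1+o(1)e^h\big),\qquad\Big(\frac P{P'}\Big)'(u)=o(1).
\end{gather}
The formula for $E$ comes from $E=2(\sigma-P)+\frac{2-q}qw^q$ and $w^q\le(2\sigma)^{q/2}$.

We use Lemma \ref{L3} with $2b=3-\log\lambda>2$, and we set
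\[
X=\int_{\Omega_1}P\,(1+h^2),\qquad Q=\int GR^2D^2.
\]

\begin{lemma}\label{L5}
We have $Q\le C(X+Y)$, and $Rf\ge P\log P$ on $\Omega_1$.
\end{lemma}

\begin{proof}
On $\Omega_1$ let $S=u^2-2b$. By \eqref{high1} and \eqref{high2},
\[
S=\log P+O(1),\qquad2\zeta=S+h+1+o(1).
\]
In particular $0\le S\le2\zeta$, so $Ru=2\zeta(S+2b)/(2\zeta+2b)$ lies between $S$ and $2\zeta$. By \eqref{high1}, it follows that $Rf/P\ge(2-o(1))S\ge\log P$ and
\[
\Big|\zeta-\frac{Rf}{4G}\Big|\le\zeta-\frac S2+C\zeta P^{-c}\le C(1+h)\quad\text{on }\Omega_1.
\]

On all of $\Omega$ we have $0\le uf\le2(1+u^2)P$ and $u^2\le\log(1+2\sigma/\lambda)\le C(\zeta+b)$. Hence $0\le Rf\le C\zeta P$, and \eqref{G} gives
\[
G\Big(\zeta-\frac{Rf}{4G}\Big)^2\le CG\zeta^2\le CP\Lambda.
\]
Insert the first bound on $\Omega_1$, and the second on its complement, into \eqref{second}.
\end{proof}

The next lemma computes the mean of $h$.

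\begin{lemma}\label{L6}
We have $X\le CA$ and
\begin{equation}\label{mean}
\int_{\Omega_1}P\,(h-1)=O(Y)+o(A).
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,2$, the function $a(h)=h^j/(e^h-1)$ is smooth on $[0,\infty)$ and satisfies
\begin{equation}\label{a}
-(e^h-1)\,a'-a=h^j-jh^{j-1},\qquad e^h\big(|a|+|a'|\big)\le C(1+h^2).
\end{equation}
Let $\eta(t)$ be even, equal to $0$ for $|t|\le t_0$, equal to $1$ for $|t|\ge t_0+1/t_0$, and affine in $|t|$ in between. Put $\rho=\eta P/P'$. Testing the equation with $\rho(u)\,a(h)$ gives
\begin{equation}\label{test}
\int\eta Pa=\int E\rho'a+\int E\rho\,a'\,\dot h.
\end{equation}

By \eqref{high1} and \eqref{high3}, $\rho'$ is bounded on the layer $\Omega_0\cap\Omega_1$ and is $o(1)$ on the rest of $\Omega_1$. In the layer $P\ge1$, so $1+h^2\le C\Lambda$. Hence the first integral on the right of \eqref{test} is $O(Y)+o(X)$.

Since $f\ne0$ on $\Omega_1$, we have $w>0$ a.e.\ there, and
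\[
\dot h=\frac M\sigma\,\dot\zeta-\frac fP=\frac M\sigma\,D+\frac fP\Big(\frac{MP}{4\sigma G}-1\Big)=\frac M\sigma\,D-\Big(\frac12+o(1)\Big)\frac fP.
\]
Substitute this and the formula for $E$ into \eqref{test}, and use \eqref{a}. Replacing $\eta$ by $1$ in the layer costs $O(Y)$, so
\begin{equation}\label{loc}
\Big|\int_{\Omega_1}P\,(h^j-jh^{j-1})\Big|\le CY+o(X)+C\int_{\Omega_1}P\,(1+h^2)\,\frac{P|D|}{|f|}.
\end{equation}
By Lemma \ref{L5}, $P|D|/|f|\le|RD|/\log P$ on $\Omega_1$. Since $P\le G$, the last integral is at most $\sqrt{QJ}$, where
\[
J=\int_{\Omega_1}\frac{P\,(1+h^2)^2}{\log^2P}.
\]

We claim that $J=o(X+A)$. Fix $\kappa\in(0,1)$. The set where $h\le\kappa\log P$ contributes at most $(\kappa^2+o(1))X$. On the rest of $\Omega_1$ we have $\log\sigma=h+\log P\le2h/\kappa$, and so
\[
P\,(1+h^2)^2\le C\sigma e^{-h/2}\le C\sigma^{1-\kappa/4}.
\]
By \eqref{basic}, $\int_{\{\sigma>1\}}\sigma^{1-\kappa/4}\le C_\kappa A$. Since $\log P\to\infty$ uniformly on $\Omega_1$, this set contributes $o(A)$. The claim follows because $\kappa$ is arbitrary.

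As $Q\le C(X+Y)$ and $Y=O(A)$, \eqref{loc} becomes
\[
\int_{\Omega_1}P\,(h^j-jh^{j-1})=O(Y)+o(X+A).
\]
Take $j=2$. Since $h^2-2h\ge\frac12(1+h^2)-C$, $\int P\le CA$ and $X$ is finite, we get $X\le CA$. Then $j=1$ gives \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Testing the equation with $u$ and using \eqref{first}, we find
\[
\int(uf-4G\zeta)\le0.
\]
Outside $\Omega_1$ the integrand is at least $-CP\Lambda$, by \eqref{G}. On $\Omega_1$ we have $uf\ge\lambda u^2e^{u^2}$ and $\zeta P^{-c}=o(1)(1+h)$. So \eqref{high1} and \eqref{high2} give
\[
uf-4G\zeta\ge\lambda e^{u^2}(2-\log\lambda-h)-o(1)\,P\,(1+h)\quad\text{on }\Omega_1.
\]
By Lemma \ref{L6} and \eqref{high1},
\[
(1-\log\lambda)\int_{\Omega_1}\lambda e^{u^2}\le\int_{\Omega_1}\lambda e^{u^2}(h-1)+CY+o(A)\le CY+o(A).
\]
In view of \eqref{mass},
\[
1-\log\lambda\le C\,Y/A+o(1).
\]
In cases (i) and (iii) the right side tends to zero, while the left side is bounded below by a positive constant. In case (ii) the right side is bounded, while the left side tends to infinity. Each case is therefore impossible.
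\end{proof}

\section{Proof of Proposition \ref{P1}}

Let $L(w)=w^2/2+w^q/q$ and
\[
\Phi(u)=\int_\Omega\Big[L(|\nabla u|)-\frac\mu q\,|u|^q-\frac\lambda2\,(e^{u^2}-1)\Big].
\]
We use two facts from Yang and Perera \cite[Proposition 1.1 and Section 3]{YP}. If $\mu<\mu_1$, then $\Phi$ has the mountain pass geometry for every $\lambda>0$. If $0<c<2\pi$, then every Palais-Smale sequence at level $c$ has a subsequence converging weakly to a nontrivial solution. So it suffices to find $u\ne0$ with $\max_{t\ge0}\Phi(tu)<2\pi$, and in this estimate we may take $\mu=0$.

Assume that $0\in\Omega$. Define $w_0(r)$ by $m(w_0)=2/r$. For small $\delta>0$, let $v(r)$ equal $2/r$ on $(0,\delta]$, $w_0(r)$ on $(\delta,1/\delta)$, and $0$ beyond. Then $\phi(r)=\int_r^\infty v$ equals $a-2\log r$ on $(0,\delta]$ for some constant $a$. For large $\gamma$ set
\[
\rho^2=e^{a-\gamma^2},\qquad U(x)=\phi\big(\sqrt{|x|^2+\rho^2}\big),\qquad u_\gamma(x)=\gamma^{-1}U(\gamma x)\in H^1_0(\Omega).
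\]
Near the origin $U=\gamma^2-\log(1+|x|^2/\rho^2)$. As $\gamma\to\infty$, we have $\int|\nabla U|^q\to\int v(|x|)^q$ and
\[
\int|\nabla U|^2=4\pi\big(\gamma^2-\phi(\delta)-1\big)+\int_{|x|>\delta}v^2+o(1).
\]

Suppose that $\Phi(t_\gamma u_\gamma)\ge2\pi$ along a sequence $\gamma\to\infty$, and write $t_\gamma^2=1+s/\gamma^2$. After a change of variables this says
\[
\frac\lambda2\int\big(e^{t_\gamma^2U^2/\gamma^2}-1\big)\le\int L(t_\gamma|\nabla U|)-2\pi\gamma^2.
\]
The right side is at most $2\pi s+C(1+t_\gamma^2)$. The left side is nonnegative, and for $s\ge0$ the disc $|x|<\rho$ contributes at least $c\,e^{s/2}-o(1)$ to it. So $s$ is bounded, and we may assume that it converges. By Fatou's lemma in the variable $x/\rho$, the lower limit of the left side is at least $\frac\pi2\lambda e^{a+s}$. Hence, in the limit,
\[
0\le2\pi\big(s-1-\phi(\delta)\big)-\frac\pi2\,\lambda e^{a+s}+\int_{|x|>\delta}L(v)+C\delta^{2-q}.
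\]
Maximize over $s$, and use $a=\phi(\delta)+2\log\delta$ and $4\pi\phi(\delta)=\int_{|x|>\delta}v\,m(v)$. This gives
\begin{equation}\label{opt}
0\le2\pi\Big(\log\frac4{\lambda\delta^2}-2\Big)-\int_{\delta<|x|<1/\delta}H(w_0)+C\delta^{2-q}.
\end{equation}
We have $M(H(w_0))=4/|x|^2$. With $s_\delta=H(w_0(\delta))$, \eqref{asy} therefore gives, as $\delta\to0$,
\[
\int_{|x|>\delta}H(w_0)=\pi\int_0^{s_\delta}\Big(\frac4{M(t)}-\delta^2\Big)dt=4\pi\zeta(s_\delta)-\pi\delta^2s_\delta=2\pi\Big(\log\frac4{\delta^2}-3\Big)+o(1).
\]
So the right side of \eqref{opt} tends to $2\pi(1-\log\lambda)<0$. This is a contradiction for small $\delta$, and the first assertion is proved.

If $\Omega$ is a disc, apply this assertion in a sector of angle $\pi/n$, whose first eigenvalue for $-\Delta_q$ is at least $\mu_1$. On the sector, $\Phi(u)-\frac14\Phi'(u)u\ge\frac14\|\nabla u\|_2^2-C$. So the solution has Dirichlet integral bounded independently of $n$, and its $L^2$ norm is $O(1/n)$ by the Poincar\'e inequality. Odd reflection gives a nontrivial solution in the disc with $L^2$ norm $O(n^{-1/2})$. \qed

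\section{Proof of Theorem \ref{T2}}

Let the ball be centered at the origin, and write $x=(z_1,z_2,y)\in\mathbb C\times\mathbb C\times\R^{N-4}$. Let $\mathcal W$ be the space of $u\in W^{1,N}_0(\Omega)$ such that
\[
u(e^{i\alpha}z_1,e^{i\beta}z_2,y)=u(z_1,z_2,y)=-u(z_2,z_1,y)\quad\forall\alpha,\beta\in\R,
\]
with the norm $\|\nabla u\|_N$. It is an infinite dimensional closed subspace, and all its nonzero elements change sign. Averaging with signs over the compact group generated by these maps is a projection onto $\mathcal W$ that preserves $C_c^\infty(\Omega)$.

\begin{lemma}\label{L7}
There is a constant $C$ such that $\|u\|_\infty\le C\,\|\nabla u\|_N$ for all $u\in\mathcal W$.
\end{lemma}

\begin{proof}
By density we may assume that $u\in C_c^\infty(\Omega)$. Write $u=U(|z_1|,z_2,y)$. Since $u=0$ where $|z_1|=|z_2|$, by symmetry it suffices to bound $u$ at a point $(z_1^0,z_2^0,y^0)$ with $r=|z_1^0|>|z_2^0|$. The convex set
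\[
B=\{(s,z_2,y):r/2<s<2r,\ |z_2|<2r,\ |y-y^0|<r\}\subset\R^{N-1}
\]
contains $(r,z_2^0,y^0)$ and a zero of $U$. Polar coordinates in $z_1$ give $\pi r\int_B|\nabla U|^N\le\|\nabla u\|_N^N$. By Morrey's inequality in dimension $N-1$, the oscillation of $U$ on $B$ is at most $Cr^{1/N}\|\nabla U\|_{L^N(B)}\le C\|\nabla u\|_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $F(t)=\frac\mu q|t|^q+\int_0^tg$. By Lemma \ref{L7}, the even functional
\[
\Phi(u)=\int_\Omega\Big[\frac1N\,|\nabla u|^N+\frac1q\,|\nabla u|^q-F(u)\Big]
\]
is of class $C^1$ on $\mathcal W$, whatever the growth of $g$. A critical point is bounded. It is a weak solution, because the weak form of the equation takes the same value on a test function and on its projection onto $\mathcal W$.

Palais-Smale sequences are bounded, since $\theta>N>q$ and
\[
\Phi(u)-\frac1\theta\,\Phi'(u)u\ge\Big(\frac1N-\frac1\theta\Big)\|\nabla u\|_N^N-C\|\nabla u\|_N^q-C.
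\]
If $u_j\rightharpoonup u$ in $\mathcal W$, then $(u_j)$ is uniformly bounded and converges in $L^1$. So $\int F(u_j)\to\int F(u)$ and $\int F'(u_j)(u_j-u)\to0$. The monotonicity of $-\Delta_q$ and the $(S_+)$ property of $-\Delta_N$ now give the Palais-Smale condition.

Let $(\ell_i)$ be dense in $\mathcal W^*$ and let $\mathcal W_n=\bigcap_{i\le n}\ker\ell_i$. Any unit vectors $u_n\in\mathcal W_n$ tend weakly to zero. So for large $n$ we have $\Phi\ge1/(2N)$ on the unit sphere of $\mathcal W_n$, a subspace of finite codimension. Since $F(t)\ge c|t|^\theta-C$, we have $\Phi\le0$ outside a large ball in every finite dimensional subspace. By the symmetric mountain pass theorem \cite[Theorem 9.12]{Ra}, $\Phi$ has an unbounded sequence of critical values.
\end{proof}

\end{document}
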